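\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Approximation Scheme for Fisher Markets\\ with Constrained Piecewise Linear Concave Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Tao, and V\'egh (SODA 2022) showed that a $\sigma$-approximate equilibrium of a Fisher market with $n$ agents and constrained piecewise linear concave (PLC) utilities can be found by solving $O((n/\sigma^2)^n)$ linear programs of polynomial size. We give a short, self-contained proof of this theorem. The proof also lowers the number of linear programs to $(\frac{3}{\sigma}\log_2\frac{2}{\sigma})^n$, and the approximate equilibrium it produces is thrifty.

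The idea is to guess each agent's marginal utility of money and to keep it bounded away from zero. For each guess, allocations and prices come from a single linear program. The utility functions are never modified, and the existence of an exact equilibrium is not needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a Fisher market, agents with fixed budgets compete for divisible items. An equilibrium sets prices so that the market clears when everyone buys a best affordable bundle. With artificial budgets, this is a standard way of dividing resources fairly, as in the assignment mechanism of Hylland and Zeckhauser~\cite{HZ}. In such applications an agent may be satiated, or barred from some bundles altogether. Garg, Tao, and V\'egh~\cite{GTV} capture both features by admitting any utility that is the optimal value of a linear program.

\begin{defi}[\cite{GTV}]\label{def:cplc}
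A function $u_i:\R^m_+\to\R\cup\{-\infty\}$ is a \emph{constrained PLC utility} if, for given matrices $A_i,B_i$ and vectors $b_i,q_i,s_i$,
\[
u_i(z)=\max_{t}\left\{q_i^\top z+s_i^\top t:\ A_iz+B_it\le b_i\right\},
\]
where the maximum over the empty set is $-\infty$.
\end{defi}

The class contains all PLC utilities, separable or not, and it allows utility caps and linear side constraints such as $\sum_j z_j\le1$. Finding an equilibrium is PPAD-hard already in the separable case~\cite{CT}, so it is natural to fix the number of items or of agents. Devanur and Kannan~\cite{DK} gave exact polynomial-time algorithms for a fixed number of items, and for a fixed number of agents with separable utilities. They left open the non-separable case with a fixed number of agents. The main theorem of Garg, Tao, and V\'egh~\cite[Theorem~4.11]{GTV} settles its approximate version: for $n$ agents and accuracy $\sigma$, it suffices to solve $O((n/\sigma^2)^n)$ linear programs of polynomial size.

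\subsection{Our contributions}

We give a new proof of this theorem, for the same markets and the same notion of approximation (Theorem~\ref{thm:main}). It relies on two textbook results: linear programming duality, and the existence of Nash equilibria in concave games. The conclusion is stronger in two ways. The number of linear programs drops to $(\frac3\sigma\log_2\frac2\sigma)^n$. The output is also \emph{thrifty}, meaning that nobody pays much more than the cost of her cheapest optimal bundle; the algorithm of~\cite{GTV} does not guarantee this for general constrained PLC utilities.

The proof in~\cite{GTV} guesses the agents' utility values at an exact equilibrium, finds an allocation attaining them, and then looks for prices. If utility is nearly flat as a function of money, a good estimate of an agent's utility says little about her spending. To overcome this, that proof establishes the existence of exact thrifty equilibria, introduces a class of robust utilities, and uses perspective functions to approximate every constrained PLC utility by a robust one. It then proves that spending is stable for robust utilities, and linearizes the search for prices by a change of variables.

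We avoid these steps by guessing a different quantity: the rate $\beta_i$ at which agent $i$ trades money for utility. At prices $p$, she then maximizes $u_i(z)-\beta_ip^\top z$, and for fixed $\beta_i$ the optimality conditions of this problem are linear in her bundle and the prices jointly. Flat utilities correspond to rates near zero. We exclude these by imposing the floor $\beta_i\ge\sigma/w_i$, where $w_i$ is her budget. An agent at the floor may leave money unspent, but her entire budget is then worth only $\sigma$ units of utility, which is the permitted error. Rates that respect this floor and clear the market always exist (Theorem~\ref{thm:exists}), and they can be rounded up to a small grid without changing the allocation or the prices.

We treat only the main theorem of~\cite{GTV}, and do not revisit its companion results on a fixed number of items, perfect matching constraints, or exchange markets.

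\subsection{Related work}

The closest work is~\cite{GTV}, from which we take the model, the plan of an $n$-dimensional grid search, and the use of dual solutions to certify an agent's optimality. We use none of its lemmas, and we know of no earlier simplification of its proof.

Parametrizing equilibria by the welfare weights $1/\beta_i$ is due to Negishi~\cite{Negishi}. Echenique and Wierman~\cite{EW} use his approach to approximate equilibria for a fixed number of agents with strictly concave, strictly monotone utilities. Marginal utilities of money are also the parameters of the algorithm for separable utilities in~\cite{DK}. For matching markets, Braverman~\cite{Braverman} proves existence by a fixed point argument over such weights, and Alaei, Jalaly, and Tardos~\cite{AJT} give an exact algorithm for a fixed number of agents.

The requirement that an agent with unspent money has her multiplier at its bound is the ``no unnecessary pacing'' condition from auction markets~\cite{CKSS,CKP}, and we borrow the word \emph{paced} from there. Our existence proof follows the method of Arrow and Debreu~\cite{AD}: fictitious players set the prices, and consumption is truncated to a box that turns out not to bind. What we add is the observation that, with the floor $\sigma/w_i$, these classical ideas handle constraints, satiation, and non-unique demand at once.

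When the number of agents is not fixed, recent work studies the hardness of equilibria with approximately optimal bundles~\cite{DFHM,BLXZ}, and shows that exact Hylland--Zeckhauser equilibria are FIXP-complete~\cite{LTY}.

\paragraph{Overview}
Section~\ref{sec:model} gives the definitions and states the existence theorem for paced equilibria. Section~\ref{sec:agents} presents the algorithm and proves the main theorem. Section~\ref{sec:exists} proves the existence theorem.

\section{Models and definitions}\label{sec:model}

There are $n$ agents and $m$ divisible items, with one unit of each item. Agent $i$ has a budget $w_i>0$ and a constrained PLC utility $u_i$, and we write $W=\sum_iw_i$. An accuracy $\sigma\in(0,1)$ is part of the input, and all input numbers are rational. As in~\cite{GTV}, the empty bundle is feasible and the utilities are normalized:
\begin{equation}\label{eq:normal}
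u_i(0)=0,\qquad u_i(z)\le 1\quad\text{for all }z\in[0,1]^m.
\end{equation}
The set $\{(z,v):z\ge0,\ v\le u_i(z)\}$ is a projection of a polyhedron, and hence a polyhedron. Therefore $u_i$ is concave, its domain $\{z\in\R^m_+:u_i(z)>-\infty\}$ is closed, and $u_i$ is continuous on its domain.

For prices $p\in\R^m_+$, let
\[
V_i(p,w_i)=\sup\left\{u_i(z):\ z\in\R^m_+,\ p^\top z\le w_i\right\}.
\]
Here $z$ is not limited by the supply. This is the value of a linear program, so it is attained whenever it is finite. In that case, $C_i(p,w_i)\le w_i$ denotes the least cost of a bundle that attains it.

\subsection{Approximate and paced equilibria}

\begin{defi}[approximate equilibrium~\cite{GTV}]\label{def:approx}
Bundles $x_1,\dots,x_n\in\R^m_+$ and prices $p\in\R^m_+$ form a \emph{$\sigma$-approximate equilibrium} if
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*,itemsep=0pt]
\item\label{E1} $u_i(x_i)\ge V_i(p,w_i)-\sigma$ for all $i$;
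\item\label{E2} $p^\top x_i\le w_i+\sigma W$ for all $i$;
\item\label{E3} $\sum_ix_{ij}\le1$ for all $j$, and $\sum_jp_j(1-\sum_ix_{ij})\le\sigma W$.
\end{enumerate}
It is \emph{thrifty} if, moreover, $p^\top x_i\le C_i(p,w_i)+\sigma W$ for all $i$.
\end{defi}

Our grid search aims at the following object.

\begin{defi}[paced equilibrium]\label{def:paced}
Bundles $x_1,\dots,x_n\in\R^m_+$, prices $p\in\R^m_+$, and rates $\beta\in\R^n$ form a \emph{$\sigma$-paced equilibrium} if
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*,itemsep=0pt]
\item\label{P1} $x_i$ maximizes $u_i(z)-\beta_ip^\top z$ over $z\in\R^m_+$, for all $i$;
\item\label{P2} $p^\top x_i\le w_i$ and $\sigma\le\beta_iw_i\le1$ for all $i$, with $\beta_iw_i=\sigma$ whenever $p^\top x_i<w_i$;
\item\label{P3} $\sum_ix_{ij}\le1$ for all $j$, with equality whenever $p_j>0$.
\end{enumerate}
\end{defi}

The next theorem is proved in Section~\ref{sec:exists}.

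\begin{theorem}\label{thm:exists}
Under assumption~\eqref{eq:normal}, a $\sigma$-paced equilibrium exists for every $\sigma\in(0,1)$.
\end{theorem}

\section{Approximate Fisher equilibrium for a fixed number of agents}\label{sec:agents}

Given positive rates $\beta_1,\dots,\beta_n$, consider the following system $S(\beta)$. Its unknowns are the bundles $x_i\in\R^m_+$, the prices $p\in\R^m_+$, and numbers $e_i\in\R$ that estimate the agents' spending.
\begin{subequations}
\begin{align}
u_i(z)-\beta_ip^\top z&\le u_i(x_i)-\beta_ie_i &&\forall i,\ \forall z\in\R^m_+,\label{S:opt}\\
0\le\beta_i(w_i-e_i)&\le\sigma &&\forall i,\label{S:budget}\\
\textstyle\sum_ix_{ij}&\le1 &&\forall j,\label{S:supply}\\
\textstyle\sum_jp_j&\le\textstyle\sum_ie_i+\sigma W.\label{S:money}
\end{align}
\end{subequations}
Note that \eqref{S:opt} with $z=0$ forces $u_i(x_i)$ to be finite. We show that every solution gives an approximate equilibrium, that $S(\beta)$ can be solved by linear programming, and that it is feasible for some $\beta$ in a small grid.

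\subsection{Computing the allocation and the prices}

\begin{lemma}\label{lem:sound}
If $(x,p,e)$ solves $S(\beta)$, then $(x,p)$ is a thrifty $\sigma$-approximate equilibrium.
\end{lemma}
\begin{proof}
If $p^\top z\le w_i$, then \eqref{S:opt} and \eqref{S:budget} give
$u_i(z)\le u_i(x_i)+\beta_i(w_i-e_i)\le u_i(x_i)+\sigma$. This is \ref{E1}.

Taking $z=x_i$ in \eqref{S:opt} gives $p^\top x_i\ge e_i$. Together with \eqref{S:supply}, this shows that every summand on the left of
\[
\sum_i\left(p^\top x_i-e_i\right)+\sum_jp_j\Big(1-\sum_ix_{ij}\Big)=\sum_jp_j-\sum_ie_i
\]
is nonnegative. The right side is at most $\sigma W$ by \eqref{S:money}. Hence \ref{E3} holds, and $p^\top x_i\le e_i+\sigma W$ for all $i$. Since $e_i\le w_i$ by \eqref{S:budget}, we obtain \ref{E2}.

For thriftiness it remains to check that $e_i\le C_i(p,w_i)$. Suppose that an optimal bundle $z$ has $p^\top z<e_i$. Then $p^\top z<w_i$, and $u_i(z)<u_i(x_i)$ by \eqref{S:opt}. By concavity, a small step from $z$ towards $x_i$ gives an affordable bundle better than $z$, a contradiction.
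\end{proof}

\begin{lemma}\label{lem:lp}
For fixed $\beta$, the system $S(\beta)$ can be written as a linear program whose size is polynomial in the size of the input and of $\beta$.
\end{lemma}
\begin{proof}
Only \eqref{S:opt} needs rewriting. The supremum of its left side over $z$ is the value of a linear program, which is feasible because $u_i(0)=0$. By duality,
\begin{multline*}
\sup_{z\ge0,\ t}\left\{(q_i-\beta_ip)^\top z+s_i^\top t:\ A_iz+B_it\le b_i\right\}\\
=\min_{y\ge0}\left\{b_i^\top y:\ A_i^\top y+\beta_ip\ge q_i,\ B_i^\top y=s_i\right\},
\end{multline*}
where the minimum over the empty set is $+\infty$. On the right side of \eqref{S:opt}, $u_i(x_i)$ is the maximum in Definition~\ref{def:cplc}. Thus \eqref{S:opt} holds for agent $i$ if and only if there are vectors $t_i$ and $y_i\ge0$ with
\begin{gather*}
A_ix_i+B_it_i\le b_i,\qquad A_i^\top y_i+\beta_ip\ge q_i,\qquad B_i^\top y_i=s_i,\\
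b_i^\top y_i\le q_i^\top x_i+s_i^\top t_i-\beta_ie_i.
\end{gather*}
These constraints are linear in $(x_i,p,e_i,t_i,y_i)$.
\end{proof}

\subsection{Guessing the rates}

We guess each product $\beta_iw_i$ from the set
\[
\Gamma=\left\{2^a\sigma(1+k\sigma):\ a,k\in\mathbb{Z},\ \ 0\le a\le\log_2(1/\sigma),\ \ 0\le k\le\lceil1/\sigma\rceil\right\}.
\]
Its elements have polynomial bit length, and $|\Gamma|\le(\frac1\sigma+2)\log_2\frac2\sigma\le\frac3\sigma\log_2\frac2\sigma$. Rounding any $\lambda\in[\sigma,1]$ up to the nearest element of $\Gamma$ increases it by at most $\sigma\lambda$. Indeed, if $2^a\sigma\le\lambda<2^{a+1}\sigma$, then the elements with exponent $a$ span $[2^a\sigma,2^{a+1}\sigma]$ in steps of $2^a\sigma^2\le\sigma\lambda$. Note also that $\sigma\in\Gamma$.

\begin{lemma}\label{lem:complete}
The system $S(\beta)$ is feasible for some $\beta$ with $\beta_iw_i\in\Gamma$ for all $i$.
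\end{lemma}
\begin{proof}
Let $(x,p,\beta^*)$ be a $\sigma$-paced equilibrium, as given by Theorem~\ref{thm:exists}. Define $\beta_i$ by rounding $\beta_i^*w_i$ up to the nearest element $\beta_iw_i$ of $\Gamma$, so that $\beta_i^*\le\beta_i\le(1+\sigma)\beta_i^*$. Set
\[
e_i=\frac{\beta_i^*}{\beta_i}\,p^\top x_i .
\]
Then $0\le e_i\le p^\top x_i\le w_i$ and $p^\top x_i\le(1+\sigma)e_i$. We check that $(x,p,e)$ solves $S(\beta)$.

For every $z\in\R^m_+$, \ref{P1} gives \eqref{S:opt}:
\[
u_i(z)-\beta_ip^\top z\le u_i(z)-\beta_i^*p^\top z\le u_i(x_i)-\beta_i^*p^\top x_i=u_i(x_i)-\beta_ie_i .
\]
The lower bound in \eqref{S:budget} holds as $e_i\le w_i$. For the upper bound we use \ref{P2}. If $p^\top x_i<w_i$, then $\beta_i^*w_i=\sigma$ needs no rounding, and $\beta_i(w_i-e_i)\le\beta_iw_i=\sigma$. If $p^\top x_i=w_i$, then
$\beta_i(w_i-e_i)=(\beta_i-\beta_i^*)w_i\le\sigma\beta_i^*w_i\le\sigma$.
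Finally, \ref{P3} gives \eqref{S:supply}, and also \eqref{S:money}:
\[
\sum_jp_j=\sum_ip^\top x_i\le(1+\sigma)\sum_ie_i\le\sum_ie_i+\sigma W.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Consider a Fisher market with $n$ agents, $m$ items, and constrained PLC utilities satisfying~\eqref{eq:normal}, and let $\sigma\in(0,1)$. A thrifty $\sigma$-approximate equilibrium can be computed by solving at most
\[
\left(\frac3\sigma\log_2\frac2\sigma\right)^n=O\left(\left(\frac n{\sigma^2}\right)^n\right)
\]
linear programs, each of size polynomial in the input size.
\end{theorem}
\begin{proof}
For each of the $|\Gamma|^n$ vectors $\beta$ with all $\beta_iw_i\in\Gamma$, solve the linear program of Lemma~\ref{lem:lp}, and output $(x,p)$ from the first one that is feasible. Lemma~\ref{lem:complete} shows that there is such a program, and Lemma~\ref{lem:sound} shows that the output is correct. The asymptotic bound follows from $\log_2\frac2\sigma\le\frac2\sigma$ and $6^n=O(n^n)$.
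\end{proof}

\section{Existence of a paced equilibrium}\label{sec:exists}

We use the following standard theorem, which is Kakutani's fixed point theorem applied to best responses.

\begin{theorem}[Debreu~\cite{Debreu}, Fan~\cite{Fan}, Glicksberg~\cite{Glicksberg}]\label{thm:nash}
Suppose that each of finitely many players chooses a point from a nonempty compact convex subset of a Euclidean space. If every payoff is continuous in the joint choice and concave in the player's own choice, then there is a pure Nash equilibrium.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
Let $X_i=\{z\in[0,2]^m:u_i(z)>-\infty\}$. This set is compact and convex, and it contains $0$. By concavity and \eqref{eq:normal}, $u_i(z)\le2u_i(z/2)\le2$ for all $z\in X_i$. Consider the game in which
\begin{itemize}[itemsep=0pt]
\item \emph{buyer} $i$ chooses $x_i\in X_i$ and receives $u_i(x_i)-\beta_ip^\top x_i$;
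\item \emph{pacer} $i$ chooses $\beta_i\in[\sigma/w_i,\,2/w_i]$ and receives $\beta_i(p^\top x_i-w_i)$;
\item \emph{seller} $j$ chooses $p_j\in[0,W]$ and receives $p_j(\sum_ix_{ij}-1)$.
\end{itemize}
By Theorem~\ref{thm:nash}, it has a Nash equilibrium $(x,p,\beta)$. Since buyer $i$ could choose $0$,
\begin{equation}\label{eq:zero}
\beta_ip^\top x_i\le u_i(x_i)\le2 .
\end{equation}
If $p^\top x_i>w_i$, then pacer $i$ chooses $\beta_i=2/w_i$, contradicting \eqref{eq:zero}. Hence $p^\top x_i\le w_i$ for all $i$.

If $\sum_ix_{ij}>1$, then seller $j$ chooses $p_j=W$, and the total spending exceeds $W$. This contradicts the previous step. If $\sum_ix_{ij}<1$, then seller $j$ chooses $p_j=0$. This proves \ref{P3}; in particular, $x_i\in[0,1]^m$.

If $p^\top x_i<w_i$, then pacer $i$ chooses $\beta_i=\sigma/w_i$. If $p^\top x_i=w_i$, then $\beta_iw_i\le u_i(x_i)\le1$ by \eqref{eq:zero} and \eqref{eq:normal}. This proves \ref{P2}.

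Finally, suppose that some $z\in\R^m_+$ has a larger value of $u_i(z)-\beta_ip^\top z$ than $x_i$. By concavity, so does $(1-\eta)x_i+\eta z$ for every $\eta\in(0,1)$. Since $x_i\in[0,1]^m$, this bundle lies in $X_i$ for small $\eta$, and buyer $i$ would deviate to it. This proves \ref{P1}.
\end{proof}

\end{document}
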